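\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{A Large Deviation Principle for the Length of the Longest Common
Subsequences in Random Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $LC_n$ be the length of the longest common subsequences of two independent
words, each made of $n$ iid letters from a finite alphabet. We prove that
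$LC_n/n$ satisfies a large deviation principle at speed $n$, for every law of
the letters. Above the Chv\'atal--Sankoff constant, the existence of a rate is a
classical consequence of superadditivity. Below it, we show that a rate exists
and that it is the least relative entropy of two independent, piecewise
stationary sources whose words have the prescribed similarity. For uniform
letters from a large alphabet this rate function is not convex, and so it cannot
be recovered from the Laplace transform of $LC_n$.
\end{abstract}

\section{Introduction}

This paper studies the tails of the length of the longest common subsequences of
two random words. The probability that the two words are unusually similar has
long been known to decay at a definite exponential rate. For the probability
that they are unusually dissimilar, to the best of our knowledge, not even the
existence of a rate was known. We identify this rate, and obtain the full large
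deviation principle.

Let us first set up the problem. Let $\A$ be an alphabet of size $m\ge2$, let
$p=(p_a)_{a\in\A}$ be a probability vector with positive entries, and let
$(X_i)_{i\ge1}$ and $(Y_i)_{i\ge1}$ be two independent sequences of iid letters
with law $p$. For two finite words $u$ and $v$, of lengths $|u|$ and $|v|$, let
$L(u,v)$ be the largest length of a word which is a subsequence of both, and let
\[
LC_n=L(X_1\cdots X_n,\,Y_1\cdots Y_n).
\]

Chv\'atal and Sankoff \cite{CS} proved that $\E LC_n/n$ converges to a constant
$\gamma\in(0,1)$, and Alexander \cite{A} that
$\gamma n-\E LC_n=O(\sqrt{n\ln n})$. The value of $\gamma$ is unknown, although
for uniform letters Kiwi, Loebl and Matou\v{s}ek \cite{KLM} showed that
\begin{equation}\label{klm}
\gamma\sim 2/\sqrt m,\qquad m\to\infty .
\end{equation}
The variance of $LC_n$ is at most linear (Steele \cite{St}). It is of linear
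order for strongly biased binary letters (Lember and Matzinger \cite{LM}), and
Houdr\'e and I\c{s}lak \cite{HI} give a central limit theorem under a linear
lower bound on the variance.

Less is known about deviations of order $n$. The bounded differences inequality
\cite{McD} gives
\begin{equation}\label{mcd}
\PP(|LC_n-\E LC_n|\ge tn)\le 2e^{-t^2n},
\end{equation}
so both tails are exponentially small. Two similar pairs of words can be
concatenated into a longer similar pair. Hence $\PP(LC_n\ge xn)$ is
supermultiplicative in $n$, and the limit
\begin{equation}\label{upper}
I_+(x)=-\lim_{n\to\infty}\frac1n\ln\PP(LC_n\ge xn),\qquad 0\le x\le1,
\end{equation}
exists. This argument goes back to Hammersley \cite{H} and, for alignments, to
Arratia and Waterman \cite{AW}; the function $I_+$ is studied further in
\cite{GY} and \cite{GHL}. The argument fails for the lower tail. When two
dissimilar pairs are concatenated, the first half of one word may well resemble
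the second half of the other.

To state our result, we describe the ways in which two words can be made
dissimilar. For a stationary law $\mu$ on $\A^{\mathbb N}$, write $\mu^{(N)}$
for the law of its first $N$ letters. With $D$ denoting relative entropy, the
sequence $D(\mu^{(N)}\|p^{\otimes N})$ is superadditive, and we set
\[
h(\mu)=\lim_{N\to\infty}\frac1N D(\mu^{(N)}\,\|\,p^{\otimes N}).
\]
A \emph{source} is a stationary ergodic law on $\A^{\mathbb N}$. If $U$ and $W$
are independent samples of two sources $\mu$ and $\nu$, and if
$t=(t_1,t_2)\in[0,\infty)^2$, then the limit
\begin{equation}\label{g}
g(\mu,\nu;t)=\lim_{N\to\infty}\frac1N
L\big(U_1\cdots U_{\lfloor Nt_1\rfloor},\,W_1\cdots W_{\lfloor Nt_2\rfloor}\big)
\end{equation}
exists almost surely and is deterministic (see the beginning of Section~2).

A \emph{profile} of size $K$ is a list of sources
$\Pi=(\mu_1,\dots,\mu_K;\nu_1,\dots,\nu_K)$. It describes two words, each made
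of $K$ pieces of equal length, all $2K$ pieces being drawn independently from
these sources. Call $[i-1,i]\times[k-1,k]$ the \emph{cell} $(i,k)$. A
\emph{route} consists of a sequence of cells $(i_s,k_s)_{1\le s\le 2K-1}$, going
from $(1,1)$ to $(K,K)$ by unit steps up or to the right, together with points
$(0,0)=z_0\le z_1\le\dots\le z_{2K-1}=(K,K)$, ordered coordinatewise, such that
$z_{s-1}$ and $z_s$ lie in the cell $(i_s,k_s)$. The \emph{cost} and the
\emph{value} of $\Pi$ are
\[
H(\Pi)=\frac1K\sum_{i=1}^K\big(h(\mu_i)+h(\nu_i)\big),\qquad
V(\Pi)=\frac1K\sup_{\rm routes}\sum_{s=1}^{2K-1}
g(\mu_{i_s},\nu_{k_s};z_s-z_{s-1}).
\]

\begin{theorem}\label{main}
The sequence $(LC_n/n)_{n\ge1}$ satisfies the large deviation principle on
$[0,1]$ at speed $n$. Its rate function $I$ is equal to $I_+$ on $[\gamma,1]$,
and
\begin{equation}\label{formula}
I(x)=\lim_{\eps\downarrow0}\,\inf\{H(\Pi):V(\Pi)\le x+\eps\},
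\qquad 0\le x\le\gamma,
\end{equation}
the infimum being over profiles of all sizes. The function $I$ is finite,
vanishes only at $\gamma$, and is strictly decreasing on $[0,\gamma]$. At every
continuity point $x\in(0,\gamma)$ of $I$, and so for all but countably many $x$
in this interval,
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac1n\ln\PP(LC_n\le xn)
=\lim_{n\to\infty}\frac1n\ln\PP(LC_n=\lfloor xn\rfloor)=-I(x).
\end{equation}
\end{theorem}

Recall that the large deviation principle means that $I$ is lower semicontinuous
and that, for every Borel set $\Gamma\subset[0,1]$, with interior $\Gamma^\circ$
and closure $\overline\Gamma$,
\[
-\inf_{\Gamma^\circ}I\le\liminf_{n\to\infty}\frac1n\ln\PP\Big(\frac{LC_n}n\in\Gamma\Big)
\le\limsup_{n\to\infty}\frac1n\ln\PP\Big(\frac{LC_n}n\in\Gamma\Big)
\le-\inf_{\overline\Gamma}I .
\]
The upper half of $I$ is convex. The lower half need not be.

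\begin{theorem}\label{nonconvex}
If $p$ is uniform and $m$ is large enough, then $I$ is not convex on
$[0,\gamma]$.
\end{theorem}

Let us discuss what these statements do and do not say.

$\bullet$ Theorem~\ref{main} needs no assumption on $p$ or on the variance of
$LC_n$. The formula for the lower tail extends to general scoring functions, to
the Levenshtein distance, and to Markov and hidden Markov words; see
Remark~\ref{last}.

$\bullet$ The two words described by a profile are independent. So, on the
exponential scale, nothing is gained by tailoring one word to the other letter
by letter. A cheapest way to make them dissimilar is to change the local
statistics of each one separately.

$\bullet$ The limit of $n^{-1}\ln\E e^{\lambda LC_n}$ exists for every real
$\lambda$, by superadditivity, and one might hope to get the rate function from
the G\"artner--Ellis theorem. Theorem~\ref{nonconvex} shows that this is
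impossible in general: a Legendre transform gives only the convex envelope of
$I$.

$\bullet$ We do not prove that $I$ is continuous on $[0,\gamma]$. Nor do we
determine its behavior near $\gamma$, beyond the bound $I(x)\ge(x-\gamma)^2$
which comes from \eqref{mcd}.

\begin{remark}\label{compare}
$LC_n$ is a last passage time for the dependent weights
${\bf 1}_{\{X_i=Y_j\}}$. With independent weights, slowing down all the paths at
once has a cost proportional to the area of the box, and not to its side. For
longest increasing subsequences the corresponding rate function is explicit
(\cite{DZ}, \cite{Se}). In planar first passage percolation its existence, a
question going back to Kesten \cite{K}, was proved by Basu, Ganguly and Sly
\cite{BGS}. This is the earlier work closest to ours, and we take from it the
idea of dilating a rare configuration at a scale where it looks homogeneous.

In \cite{BGS}, each cell of the dilated configuration is filled with its own
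independent weights, and the few cells which are not homogeneous can be made
slow at a small cost. Neither operation is available for words. A piece of one
word meets every piece of the other, so that cells cannot be treated one at a
time, and a set of bad cells of small area may contain a whole path. We need a
dilation which is harmless for \emph{every} pair of pieces, and we get one by
using many scales side by side (Lemma~\ref{levels}). Our regular blocks are akin
to those in the regularity lemma for words of Axenovich, Person and Puzynina
\cite{APP}.
\end{remark}

The rest of the paper is organized as follows. Section~2 contains the proof of
Theorem~\ref{main}, preceded by an outline. In Section~3 we express the limiting
Laplace transform through stationary sources, prove Theorem~\ref{nonconvex}, and
list some extensions and open questions.

\section{Proof of Theorem~\ref{main}}

The proof has three steps. The first is a change of measure, showing that each
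profile gives a lower bound on the lower tail. The second, which is the main
one, is deterministic. To any two words it associates a profile with the same
local statistics, whose value is not much larger than their normalized
similarity. The third applies this construction to a pair of words conditioned
on the rare event, and bounds the cost of the resulting profile by the method of
types.

A \emph{factor} of a word is a block of consecutive letters. We only use the
following properties of $L$.
\begin{itemize}
\item[(L1)] $L(uu',vv')\ge L(u,v)+L(u',v')$.
\item[(L2)] $0\le L(u,v)\le\min(|u|,|v|)$, and inserting, deleting or replacing
one letter changes $L$ by at most $1$.
\item[(L3)] For any $u$ and $v$ there is a path from $(0,0)$ to $(|u|,|v|)$,
with steps $(1,0)$ and $(0,1)$, with the following property. If it is cut into
$r$ pieces, and if $u=u_1\cdots u_r$ and $v=v_1\cdots v_r$ are the corresponding
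factorizations, then $L(u,v)\le\sum_sL(u_s,v_s)+r$.
\end{itemize}
For (L3), take a path which visits $(i-1,j-1)$ and $(i,j)$ for every pair
$(i,j)$ matched by a fixed longest common subsequence. We call it an
\emph{optimal path}.

Let us justify \eqref{g}. For $t$ with integer coordinates, the limit exists by
(L1) and Kingman's theorem. By (L2) it is unchanged when $U$ alone, or $W$
alone, is shifted, and so it is constant by ergodicity and Fubini's theorem. The
case of a general $t$ follows by scaling and (L2). As a function of $t$, $g$ is
homogeneous and superadditive, and
\begin{equation}\label{gmin}
0\le g(\mu,\nu;t)\le\min(t_1,t_2).
\end{equation}

Throughout, $P_n$ is the law of $(X_1\cdots X_n,Y_1\cdots Y_n)$, and $\|\cdot\|$
is the total variation norm, normalized so that two probability measures are at
distance at most $1$. Here is the first step.

\begin{lemma}\label{lower}
For every profile $\Pi$ and every $x>V(\Pi)$,
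\[
\liminf_{n\to\infty}\frac1n\ln\PP(LC_n\le xn)\ge-H(\Pi).
\]
\end{lemma}

\begin{proof}
Let $K$ be the size of $\Pi$ and $N=\lfloor n/K\rfloor$. Let $Q_n$ be the law of
two words of length $n$, made of independent pieces with laws
$\mu_1^{(N)},\dots,\mu_K^{(N)}$ and $\nu_1^{(N)},\dots,\nu_K^{(N)}$, and
completed by fewer than $K$ iid letters with law $p$. Then
$D(Q_n\|P_n)=nH(\Pi)+o(n)$.

Let $u$ be a factor of the $i$-th piece of the first word, and $v$ a factor of
the $k$-th piece of the second. Then
$L(u,v)=g(\mu_i,\nu_k;(|u|,|v|))+o(n)$ in $Q_n$-probability, uniformly in $u$
and $v$. Indeed, by \eqref{g} and stationarity this holds for the boundedly many
factors with endpoints on a grid of mesh $\eps N$, and (L2) extends it to all
factors with an error $O(\eps N)$.

Cut an optimal path at the points where one of its coordinates first reaches a
multiple of $N$. After division by $N$, the part inside $[0,KN]^2$ gives a
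route. So, by (L3), the event $F=\{LC_n\le xn\}$ satisfies $Q_n(F)\to1$. The
lemma follows from the inequality
$D(Q_n\|P_n)\ge Q_n(F)\ln(1/P_n(F))-\ln2$.
\end{proof}

We turn to the second step, and begin with a version of $g$ which only looks at
factors of bounded length. Let $\mu$ and $\nu$ be stationary laws, with
independent samples $U$ and $W$. For positive integers $a=(a_1,a_2)$, write
\[
L_a=L(U_1\cdots U_{a_1},\,W_1\cdots W_{a_2}).
\]
For an integer $b\ge1$ and $t\in[0,\infty)^2$, let
\begin{equation}\label{gb}
g_b(\mu,\nu;t)=\min\big\{\alpha t_1+\beta t_2:\ \alpha,\beta\in[0,1],\
\alpha a_1+\beta a_2\ge\E L_a\text{ for all }a\in\{1,\dots,b\}^2\big\}.
\end{equation}
As a function of $t$, $g_b$ is homogeneous, superadditive, and nondecreasing and
$1$-Lipschitz in each coordinate. It lies between $0$ and $\min(t_1,t_2)$, and
it is nondecreasing in $b$. Since $\E L_a\le\min(a_1,a_2)$, the constraints
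$\alpha,\beta\le1$ do not affect the minimum. Linear programming duality then
gives
\begin{equation}\label{dual}
g_b(\mu,\nu;t)=\max\Big\{\sum_{a\in\{1,\dots,b\}^2}\lambda_a\E L_a:\
\lambda_a\ge0,\ \sum_a\lambda_a\,a\le t\Big\},
\end{equation}
and the maximum is attained with at most two nonzero $\lambda_a$.

Next, we measure how far the local statistics of a word $w$ are from those of
$\mu$. For integers $c\ge b$ and $0\le i\le|w|-b-c$, let $\pi^{b,c}_i(w)$ be the
law of the factor $w_{i+\sigma+1}\cdots w_{i+\sigma+b}$, where $\sigma$ is
uniform on $\{0,\dots,c-1\}$. Set
\[
\Delta_{b,c}(w;\mu)=\sum_{0\le i\le|w|-b-c}\big\|\pi_i^{b,c}(w)-\mu^{(b)}\big\|.
\]
The sum of $\Delta_{b,c}(\cdot\,;\mu)$ over disjoint factors of $w$ is at most
$\Delta_{b,c}(w;\mu)$. The next lemma says that two words with given local
statistics are always about as similar as those statistics predict, at least.

\begin{lemma}\label{offset}
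For all stationary laws $\mu,\nu$, all words $u,v$ and all $c\ge b\ge1$,
\[
L(u,v)\ge g_b\big(\mu,\nu;(|u|,|v|)\big)-\Delta_{b,c}(u;\mu)-\Delta_{b,c}(v;\nu)
-\frac bc\,(|u|+|v|)-8c .
\]
\end{lemma}

\begin{proof}
Suppose first that $|u|\ge\lambda a_1$ and $|v|\ge\lambda a_2$, for an integer
$\lambda\ge0$ and some $a\in\{1,\dots,b\}^2$. Let $a_*=\min(a_1,a_2)$ and
$r=(\lambda-\lceil2c/a_*\rceil)_+$. Let $\sigma$ and $\tau$ be independent and
uniform on $\{0,\dots,c-1\}$. For $0\le i<r$, let $u^{i}$ be the factor of $u$
of length $a_1$ which follows position $\sigma+ia_1$, and let $v^{i}$ be the
factor of $v$ of length $a_2$ which follows position $\tau+ia_2$. By (L1),
$L(u,v)\ge\sum_{i<r}\E L(u^i,v^i)$.

Write $d_s=\|\pi_s^{b,c}(u)-\mu^{(b)}\|$ and
$d_s'=\|\pi_s^{b,c}(v)-\nu^{(b)}\|$. The words $u^i$ and $v^i$ are independent,
and their laws are marginals of $\pi^{b,c}_{ia_1}(u)$ and $\pi^{b,c}_{ia_2}(v)$.
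Since $0\le L(u^i,v^i)\le a_*$,
\[
\E L(u^i,v^i)\ge\E L_a-a_1d_{ia_1}-a_2d'_{ia_2}.
\]
Moreover $|d_{s+1}-d_s|\le1/c$, so that
$a_1d_{ia_1}\le\sum_{s=ia_1}^{(i+1)a_1-1}(d_s+b/c)$, and likewise for $d'$.
Finally, $(\lambda-r)\E L_a\le\lceil2c/a_*\rceil a_*\le3c$. Summing over $i$,
\begin{equation}\label{onedir}
L(u,v)\ge\lambda\E L_a-\Delta_{b,c}(u;\mu)-\Delta_{b,c}(v;\nu)
-\frac bc\,(|u|+|v|)-3c .
\end{equation}

In general, take a maximizer in \eqref{dual} for $t=(|u|,|v|)$, with at most two
nonzero coefficients. Rounding them down loses at most $2b\le2c$. Split each of
$u$ and $v$ into two factors accordingly, apply \eqref{onedir} to both pairs,
and use (L1).
\end{proof}

We now need sources for which a converse inequality holds. For a stationary law
$\mu$ and $\ell\ge1$, concatenate infinitely many independent words with law
$\mu^{(\ell)}$, and shift the result by a uniform element of
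$\{0,\dots,\ell-1\}$. The law obtained is a source. We denote it by
$\mu^{[\ell]}$ and say that it is $\mu$ \emph{cut at scale} $\ell$. By the
convexity of relative entropy,
\begin{equation}\label{cutcost}
h(\mu^{[\ell]})\le\frac1\ell D(\mu^{(\ell)}\,\|\,p^{\otimes\ell}).
\end{equation}
Cutting may increase similarity, because it rearranges the blocks of length
$\ell$ at random, and a path can then seek out the favorable pairs of blocks.
This does not happen when such pairs are rare.

\begin{lemma}\label{cut}
For every $\eps\in(0,1)$ there is an $\eta\in(0,\eps)$ with the following
property. Let $\mu,\nu$ be stationary laws, let $\ell\ge1/\eta$, and let
$\alpha,\beta\ge0$ be such that
\begin{equation}\label{hyp}
\E\,(L_a-\alpha a_1-\beta a_2)_+\le\eta\ell
\qquad\text{for all }a\in\{1,\dots,\ell\}^2.
\end{equation}
Then, for every multiple $\ell'$ of $\ell$ and every $t$, both
$g(\mu^{[\ell]},\nu^{[\ell']};t)$ and $g(\mu^{[\ell']},\nu^{[\ell]};t)$ are at
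most $\alpha t_1+\beta t_2+7\eps(t_1+t_2)$.
\end{lemma}

\begin{proof}
Let $\kappa=\eps16^{-1/\eps}$, and define $\eta$ by
$(17/\eps)^4\,2\eta/\eps=\kappa^2$. Call a pair of words of length $\ell$
\emph{bad} if they have factors $u,v$ with
$L(u,v)>\alpha|u|+\beta|v|+\eps\ell$. If so, shrink $u$ and $v$ until their
endpoints are multiples of $\lfloor\eps\ell/8\rfloor$. By (L2), the inequality
remains true with $\eps\ell/2$ in place of $\eps\ell$. There are at most
$17/\eps$ choices for each of the four endpoints. So by stationarity,
\eqref{hyp} and Markov's inequality, a pair with law
$\mu^{(\ell)}\otimes\nu^{(\ell)}$ is bad with probability at most $\kappa^2$.

By symmetry and homogeneity, it is enough to bound
$g(\mu^{[\ell]},\nu^{[\ell']};t)$ when $\max(t_1,t_2)=1$. By (L2), the random
shifts can be ignored. Split the two sequences into blocks $U^1,U^2,\dots$ and
$W^1,W^2,\dots$ of length $\ell$. The $U^i$ are iid with law $\mu^{(\ell)}$, and
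independent of the $W^k$. Each $W^k$ has law $\nu^{(\ell)}$, since $\ell$
divides $\ell'$.

Take an optimal path for the prefixes of lengths $\lfloor N\ell t_1\rfloor$ and
$\lfloor N\ell t_2\rfloor$, and cut it where one of its coordinates first
reaches a multiple of $\ell$. Each piece pairs a factor of some $U^i$ with a
factor of some $W^k$. These pairs $(i,k)$ are distinct, and they belong to an
up-right sequence $\Gamma$ of $2N-1$ cells from $(1,1)$ to $(N,N)$. There are at
most $4^N$ such sequences. For any one of them, say that
\begin{itemize}
\item $k$ is \emph{heavy} if $\PP\big((U^1,W^k)\text{ is bad}\mid W^k\big)>\kappa$;
\item $i$ is \emph{long} if $\Gamma$ has more than $1/\eps$ cells with first
index $i$;
\item $i$ is \emph{lucky} if it is not long, and if $(U^i,W^k)$ is bad for some
$(i,k)\in\Gamma$ with $k$ not heavy.
\end{itemize}
The expected number of heavy $k\le N$ is at most $\kappa N$, and there are at
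most $2\eps N$ long indices. For fixed $\Gamma$, and conditionally on all the
$W^k$, the indices $i$ are lucky independently, each with probability at most
$\kappa/\eps$. Hence the probability that some $\Gamma$ has at least $\eps N$
lucky indices is at most $4^N2^N(\kappa/\eps)^{\eps N}=2^{-N}$.

Now apply (L3). The pieces with a given $i$, or with a given $k$, contribute at
most $\ell$ in total. A piece whose $k$ is not heavy, and whose $i$ is neither
long nor lucky, lies in a pair of blocks which is not bad. So the expected value
of $L$ for the two prefixes is at most
\[
N\ell(\alpha t_1+\beta t_2)+2N\eps\ell+(\kappa+2\eps+\eps+2^{-N})N\ell+2N .
\]
Divide by $N\ell$, let $N\to\infty$, and use $\kappa\le\eps$ and
$2/\ell\le\eps$.
\end{proof}

We now fix the scales. Given $\eps\in(0,1)$, let $\eta$ be as in
Lemma~\ref{cut}, and let
\[
\delta=\eta/13,\qquad J=\lceil32/(\delta^3\eps)\rceil .
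\]
A \emph{system of scales} is a list of positive integers
$b_1,c_1,\dots,b_{J+1},c_{J+1},b_{J+2}$ with $b_1\ge1/\eta$ and
\begin{equation}\label{scales}
b_j\le\delta c_j,\qquad c_j\le\delta b_{j+1},\qquad b_j\text{ divides }b_{j+1},
\qquad 1\le j\le J+1 .
\end{equation}
We write $B=b_{J+2}$. For a word $u$ of length $B$, let $u^\infty=uuu\cdots$,
and let $\bar u$ be the law of $u^\infty$ shifted by a uniform element of
$\{0,\dots,B-1\}$. This law is stationary.

\begin{definition}
A word $u$ of length $B$ is \emph{regular} if
\begin{equation}\label{regular}
\frac1B\sum_{i=0}^{B-1}\big\|\pi_i^{b_j,c_j}(u^\infty)-\bar u^{(b_j)}\big\|\le\delta
\qquad\text{for all }1\le j\le J+1 .
\end{equation}
\end{definition}

If $u$ is regular, then for all $j\le J+1$, all factors $u'$ of $u$, all $r\ge1$
and a sample $U$ of $\bar u$,
\begin{equation}\label{regconseq}
\Delta_{b_j,c_j}(u';\bar u)\le\delta B,\qquad
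\E\,\Delta_{b_j,c_j}(U_1\cdots U_r;\bar u)\le\delta r .
\end{equation}
To each word $u$ of length $B$ we attach the $J$ sources
\[
S_j(u)=\bar u^{[b_{j+1}]},\qquad 1\le j\le J .
\]
Regularity is a property of a single word. The point of the next lemma is that
it nevertheless controls every pair, at all but a few scales. Which scales have
to be left out depends on the pair.

\begin{lemma}\label{levels}
For any two regular words $u$ and $v$, there is a set
$E(u,v)\subset\{1,\dots,J\}$ with at most $\eps J$ elements such that, for all
$j,j'\in\{1,\dots,J\}\setminus E(u,v)$ and all $t$,
\[
g(S_j(u),S_{j'}(v);t)\le g_{b_{J+1}}(\bar u,\bar v;t)+7\eps(t_1+t_2).
\]
\end{lemma}

\begin{proof}
Write $G_j=g_{b_j}(\bar u,\bar v;\cdot)$, so that
$0\le G_1\le\dots\le G_{J+1}\le1$ on $[0,1]^2$. Let $E(u,v)$ be the set of
$j\le J$ for which $G_{j+1}-G_j$ exceeds $\delta$ somewhere in $[0,1]^2$. This
difference is $1$-Lipschitz in each coordinate. So for $j\in E(u,v)$ it is at
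least $\delta/2$ on a square of side $\delta/4$ inside $[0,1]^2$, and its
integral over $[0,1]^2$ is at least $\delta^3/32$. The integrals add up to at
most $1$, and therefore $|E(u,v)|\le32/\delta^3\le\eps J$.

Let $j,j'\notin E(u,v)$. By symmetry, assume that $j\le j'$. Let $\ell=b_{j+1}$,
let $a\in\{1,\dots,\ell\}^2$, and define $L_a$ from independent samples of
$\bar u$ and $\bar v$. Lemma~\ref{offset} with $(b,c)=(b_j,c_j)$, together with
\eqref{scales} and \eqref{regconseq}, gives
\[
L_a\ge G_j(a)-Z,\qquad Z\ge0,\qquad
\E Z\le2\delta\ell+2\delta\ell+8\delta\ell .
\]
On the other hand, \eqref{gb} and homogeneity give
$\E L_a\le G_{j+1}(a)\le G_j(a)+\delta\ell$. Hence
\[
\E\,(L_a-G_j(a))_+\le\E\,(L_a-G_j(a)+Z)\le13\delta\ell=\eta\ell .
\]
Given $t$, let $(\alpha,\beta)$ attain the minimum which defines $G_{J+1}(t)$.
Then $\alpha a_1+\beta a_2\ge G_{J+1}(a)\ge G_j(a)$, so that \eqref{hyp} holds.
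Lemma~\ref{cut}, with $\ell'=b_{j'+1}$, finishes the proof.
\end{proof}

Since no single scale need be good for all the pairs, we use all of them, in
equal proportions. Let ${\bf u}=u_1\cdots u_K$ and ${\bf v}=v_1\cdots v_K$ be
concatenations of $K$ blocks of length $B$. Let $\Pi({\bf u},{\bf v})$ be the
profile of size $KJ$ obtained by replacing each block $w$ by the list
$S_1(w),\dots,S_J(w)$. Let $N({\bf u},{\bf v})$ be the number of blocks, among
the $2K$, which are not regular. Finally, let
\[
\theta(w)=\frac1{b_{J+1}}D\big(\bar w^{(b_{J+1})}\,\big\|\,p^{\otimes b_{J+1}}\big).
\]
The following proposition completes the second step.

\begin{proposition}\label{dilate}
For all such words ${\bf u}$ and ${\bf v}$,
\[
H(\Pi({\bf u},{\bf v}))\le\frac1K\sum_{i=1}^K\big(\theta(u_i)+\theta(v_i)\big),
\qquad
V(\Pi({\bf u},{\bf v}))\le\frac{L({\bf u},{\bf v})}{KB}
+\frac{N({\bf u},{\bf v})}K+20\eps .
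\]
\end{proposition}

\begin{proof}
Since $b_{j+1}$ divides $b_{J+1}$, \eqref{cutcost} and superadditivity give
$h(S_j(w))\le\theta(w)$ for all $j\le J$. This proves the first inequality.

For the second, take a route for $\Pi({\bf u},{\bf v})$ and shrink it by the
factor $J$. It now lies in $[0,K]^2$. The pair of blocks $(u_i,v_k)$ corresponds
to a unit square, which is divided into $J^2$ cells of side $1/J$. Let $\Sigma$
be the sum of the terms $g$ along the shrunken route. By homogeneity,
$V(\Pi({\bf u},{\bf v}))$ is the supremum of $\Sigma/K$.

The route crosses $2K-1$ unit squares. Let $t^s$ be its displacement in the
$s$-th one, and let $\mathcal R$ be the set of those $s$ for which both blocks
are regular. By \eqref{gmin}, all the squares involving a given block contribute
at most $1$ to $\Sigma$. So the squares outside $\mathcal R$ contribute at most
$N({\bf u},{\bf v})$.

Let $s\in\mathcal R$, let $u$ and $v$ be the two blocks, and let
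$G^s=g_{b_{J+1}}(\bar u,\bar v;\cdot)$. The cells $(j,j')$ of this square with
$j\in E(u,v)$ lie in strips of total width at most $\eps$. By \eqref{gmin}, they
contribute at most $\eps$, and so do the cells with $j'\in E(u,v)$.
Lemma~\ref{levels} applies to all the other cells. As $G^s$ is superadditive and
nondecreasing, these contribute at most $G^s(t^s)+7\eps(t^s_1+t^s_2)$.
Altogether,
\begin{equation}\label{sigma}
\Sigma\le\sum_{s\in\mathcal R}G^s(t^s)+18\eps K+N({\bf u},{\bf v}).
\end{equation}

Now follow the same route in the original words. Multiply by $B$ the points at
which it passes from one square to the next, and round their coordinates down.
This splits ${\bf u}$ and ${\bf v}$ into successive factors $u^s$ and $v^s$,
contained in the two blocks of the $s$-th square, with $|u^s|\ge Bt_1^s-1$ and
$|v^s|\ge Bt_2^s-1$. For $s\in\mathcal R$, Lemma~\ref{offset} with
$(b,c)=(b_{J+1},c_{J+1})$, \eqref{scales} and \eqref{regconseq} give
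\[
L(u^s,v^s)\ge B\,G^s(t^s)-2-12\delta B\ge B\,(G^s(t^s)-\eps).
\]
By (L1), $\sum_{s\in\mathcal R}G^s(t^s)\le L({\bf u},{\bf v})/B+2\eps K$. Insert
this into \eqref{sigma}.
\end{proof}

For the third step, we need an estimate from the method of types.

\begin{lemma}\label{types}
With $\ell=b_{J+1}$, one has
$\E\exp\big(B\,\theta(X_1\cdots X_B)\big)\le(B+1)^{m^\ell}$.
\end{lemma}

\begin{proof}
Let $w=X_1\cdots X_B$ and $M=B/\ell$. For $0\le s<\ell$, rotate $w$ cyclically
by $s$ letters, split it into $M$ words of length $\ell$, and let $\rho_s$ be
their empirical law. The $\rho_s$ are identically distributed, and their average
is $\bar w^{(\ell)}$. By the convexity of $D$ and of the exponential,
\[
\E e^{B\theta(w)}\le\E e^{MD(\rho_0\|p^{\otimes\ell})}.
\]
Now $\rho_0$ takes at most $(M+1)^{m^\ell}$ values, and it takes the value
$\rho$ with probability at most $e^{-MD(\rho\|p^{\otimes\ell})}$; see
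\cite[Section~2.1]{DeZ}.
\end{proof}

\begin{proposition}\label{upperbound}
For $0\le x\le\gamma$, and with $I$ defined by \eqref{formula},
\[
\limsup_{n\to\infty}\frac1n\ln\PP(LC_n\le xn)\le-I(x).
\]
\end{proposition}

\begin{proof}
Let $R>0$ be such that $\PP(LC_n\le xn)\ge e^{-nR}$ for infinitely many $n$, and
consider only these $n$. We must show that $I(x)\le R$. Let $Q_n$ be $P_n$
conditioned on $\{LC_n\le xn\}$, so that $D(Q_n\|P_n)\le nR$. Fix
$\eps\in(0,1)$, and with it $\eta$, $\delta$ and $J$.

We first choose scales for which most blocks are regular under $Q_n$. Draw the
first word from $Q_n$, extend it by a constant sequence, and shift it by a
uniform element of $\{0,\dots,n-1\}$. Along a subsequence, the law of the result
converges weakly to a stationary law $\mu$. Along a further subsequence, the
second word gives in the same way a stationary law $\nu$.

Let $U$ be a sample of $\mu$ or of $\nu$. By Birkhoff's theorem, for each $b$
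the law $\pi_0^{b,c}(U)$ converges almost surely, as $c\to\infty$, to a random
law $\pi^b_\infty$ which is a shift invariant function of $U$. Let
$\zeta=\delta\eps^2/(2J+2)$. Choose $b_1,c_1,\dots,b_{J+1},c_{J+1}$ one after
the other, as required of a system of scales, and with each $c_j$ so large that
\[
\E\big\|\pi_0^{b_j,c_j}(U)-\pi_\infty^{b_j}\big\|\le\zeta
\]
for both $\mu$ and $\nu$. By stationarity, the same bound holds for every
$\pi_i^{b_j,c_j}(U)$.

It remains to choose $B$. Let $u=U_1\cdots U_B$. As $B\to\infty$,
$\bar u^{(b_j)}$ converges almost surely to $\pi^{b_j}_\infty$. Moreover,
$\pi_i^{b_j,c_j}(u^\infty)=\pi_i^{b_j,c_j}(U)$ for all but at most $b_j+c_j$ of
the indices $0\le i<B$. So for large $B$, the left-hand side of \eqref{regular}
has expectation at most $2\zeta$ for each $j$. By Markov's inequality, $u$ then
fails to be regular with probability at most $2(J+1)\zeta/\delta=\eps^2$. Fix
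such a $B$, which satisfies \eqref{scales} and also
\begin{equation}\label{Blarge}
2m^{b_{J+1}}\ln(B+1)\le\eps B/2 .
\end{equation}

Now let $K=\lfloor n/B\rfloor-1$. Draw two words from $Q_n$ and, independently,
$\sigma$ uniform on $\{0,\dots,B-1\}$. Let ${\bf u}=u_1\cdots u_K$ and
${\bf v}=v_1\cdots v_K$ be the factors of length $KB$ which follow position
$\sigma$ in the two words. A block chosen uniformly among the $u_i$ follows a
uniform position in $\{0,\dots,KB-1\}$. So its law converges to $\mu^{(B)}$
along our subsequence, and similarly for the $v_i$. Thus, for large $n$,
\[
\E\,N({\bf u},{\bf v})\le3\eps^2K .
\]
Under $P_n$, and for fixed $\sigma$, the $2K$ blocks are independent. The
inequality $\E_Qf\le D(Q\|P)+\ln\E_Pe^f$, Lemma~\ref{types} and \eqref{Blarge}
therefore give
\[
B\,\E\sum_{i=1}^K\big(\theta(u_i)+\theta(v_i)\big)\le nR+\eps KB/2 .
\]
Since $n/(KB)\to1$, these two bounds and Proposition~\ref{dilate} show that, for
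large $n$,
\[
\E\Big[H(\Pi({\bf u},{\bf v}))+\frac{N({\bf u},{\bf v})}{\eps K}\Big]\le R+4\eps .
\]
Choose an outcome of positive probability for which the quantity in brackets is
at most $R+4\eps$. For it, $L({\bf u},{\bf v})\le xn\le(x+\eps)KB$. By
Proposition~\ref{dilate} again, the profile $\Pi=\Pi({\bf u},{\bf v})$ satisfies
\[
H(\Pi)\le R+4\eps,\qquad V(\Pi)\le x+(R+25)\eps .
\]
Letting $\eps\downarrow0$ gives $I(x)\le R$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}, starting with the properties
of $I$. On $[0,\gamma]$, it is nonincreasing and right continuous by
\eqref{formula}, and hence lower semicontinuous. It is finite, since two
different constant sequences form a profile of value $0$. The profile
$(p^{\otimes\mathbb N};p^{\otimes\mathbb N})$ shows that $I(\gamma)=0$, while
Lemma~\ref{lower} and \eqref{mcd} show that $I(x)\ge(x-\gamma)^2$.

To see that $I$ is strictly decreasing there, let $s\in(0,1)$ be rational.
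Repeating each source of a profile the same number of times changes neither its
cost nor its value, so we may assume that $sK$ is an integer. Replace the $sK$
costliest $\mu_i$, and the $sK$ costliest $\nu_i$, by $p^{\otimes\mathbb N}$.
The cost is multiplied by at most $1-s$ and, by \eqref{gmin}, the value
increases by at most $2s$. So $I(x+2s)\le(1-s)I(x)$ whenever $x+2s\le\gamma$.

For the upper half, let $\rho=\sum_ap_a^2$. The function $I_+$ is nondecreasing
and, by (L1), convex. It vanishes on $[0,\gamma)$, and $I_+(1)=-\ln\rho$. The
bound $\PP(LC_n\ge k)\le\binom nk^2\rho^k$ shows that it is continuous at $1$,
and hence on $[0,1]$. Thus $I_+(\gamma)=0$, and $I_+>0$ on $(\gamma,1]$ by
\eqref{mcd}.

Since $I$ is monotone on each side of $\gamma$, the upper bound for closed sets
follows from Proposition~\ref{upperbound} and \eqref{upper}. For open sets, we
use that, for every integer $k$,
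\begin{equation}\label{hybrid}
\PP(LC_n=k)\ge\frac{\PP(LC_n\le k)\,\PP(LC_n\ge k)}{2n+1}.
\end{equation}
Indeed, take two independent pairs with law $P_n$, and turn the first into the
second by replacing its $2n$ letters one at a time. Each of the $2n+1$ pairs so
obtained has law $P_n$. If $L\le k$ for the first and $L\ge k$ for the last,
then by (L2) one of them has $L=k$.

Let $0\le x<y<\gamma$. By \eqref{formula}, there are profiles of value less than
$y$ with cost arbitrarily close to $I(x)$ or smaller. Since
$\PP(LC_n\ge\lfloor yn\rfloor)\to1$, Lemma~\ref{lower} and \eqref{hybrid} give
\begin{equation}\label{local}
\liminf_{n\to\infty}\frac1n\ln\PP(LC_n=\lfloor yn\rfloor)\ge-I(x).
\end{equation}
As $y$ can be taken arbitrarily close to $x$, this is the lower bound for the
neighborhoods of $x$. For $x>\gamma$, use \eqref{upper} and \eqref{hybrid} with
$k=\lceil xn\rceil$, and for $x=\gamma$ use \eqref{mcd}. Finally, if $I$ is
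continuous at $y$, then letting $x\uparrow y$ in \eqref{local}, and using
Proposition~\ref{upperbound}, gives \eqref{limit} at $y$. \hfill$\square$

\section{Concluding Remarks}

We end by comparing $I$ with what the Laplace transform of $LC_n$ can detect,
and then give some extensions and questions. For the Laplace transform, profiles
of size one are enough.

\begin{proposition}
For every $\lambda\ge0$,
\[
\lim_{n\to\infty}\frac1n\ln\E e^{-\lambda LC_n}
=-\inf_{\mu,\nu}\big\{\lambda\,g(\mu,\nu;(1,1))+h(\mu)+h(\nu)\big\},
\]
the infimum being over all pairs of sources.
\end{proposition}

\begin{proof}
By Theorem~\ref{main} and Varadhan's lemma \cite[Section~4.3]{DeZ}, the limit is
$-\inf_x(\lambda x+I(x))$, and this infimum can be restricted to $[0,\gamma]$.
By \eqref{formula}, it equals $\inf_\Pi(\lambda V(\Pi)+H(\Pi))$, since profiles
of value larger than $\gamma$ do no better than
$(p^{\otimes\mathbb N};p^{\otimes\mathbb N})$. The route along the diagonal
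shows that
\[
\lambda V(\Pi)+H(\Pi)\ge\frac1K\sum_{i=1}^K
\big(\lambda\,g(\mu_i,\nu_i;(1,1))+h(\mu_i)+h(\nu_i)\big),
\]
with equality when $K=1$.
\end{proof}

This limit does not determine $I$, as we now prove. On a large alphabet, the
cheapest way to have $LC_n=0$ is to share out the letters between the two words.
Allowing a few matches then saves much less entropy than convexity would
require.

\begin{proof}[Proof of Theorem~\ref{nonconvex}]
Below, $C$ denotes absolute constants. Let
$q=\lfloor m/2\rfloor\lceil m/2\rceil/m^2\le1/4$. Two iid sources, uniform on
complementary sets of $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$ letters, show
that $I(0)\le\ln(1/q)$. Let $x=m^{-4}$, and note that $2x<1/m\le\gamma$. If $I$
were convex on $[0,\gamma]$, we would have
\begin{equation}\label{chord}
I(x)\le(1-x/\gamma)\ln(1/q).
\end{equation}

Let $n$ be large, let $r=\lfloor2xn\rfloor$, and suppose that $LC_n\le r$. Write
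$X$ and $Y$ for the two words of length $n$. Let $T$ be the set of letters
occurring at most $r$ times in $X$, and let $S=\A\setminus T$. Every letter of
$S$ occurs at most $r$ times in $Y$. So $X$ has at most $mr$ letters outside
$S$, and $Y$ has at most $mr$ letters outside $T$. In particular, $S$ and $T$
are not empty.

Parse $Y$ greedily, from the left, into minimal factors containing every letter
of $T$. If there are more than $r$ such factors, then every word of length $r+1$
over $T$ is a subsequence of $Y$, and so $X$ has at most $r$ letters outside
$S$. The same holds with the roles of the words exchanged. We are thus in one of
two cases.

(a) $X$ has at most $r$ letters outside $S$, and $Y$ has at most $r$ letters
outside $T$. For a given partition $(S,T)$, this has probability at most
\[
\Big(\binom nr m^r\Big)^2\Big(\frac{|S||T|}{m^2}\Big)^n\le q^ne^{Cnx\ln m}.
\]

(b) One of the parsings, say that of $Y$, has at most $r$ complete factors. Then
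$Y$ splits into at most $r+1$ factors, each of which avoids some letter of $T$,
except at the last position of a complete factor. To specify $Y$, choose
$(m+1)r$ positions which include these last positions and all the letters
outside $T$. Then choose the letters at those positions, the ends of the factors
among them, and the avoided letters. Each remaining position can be filled in at
most $|T|-1$ ways. Similarly, outside a set of $mr$ positions, $X$ uses only the
letters of $S$. For a given partition, the probability is therefore at most
\[
e^{Cnmx\ln m}\Big(\frac{|S|(|T|-1)}{m^2}\Big)^n
\le q^ne^{Cnmx\ln m-n/m},
\]
which is at most $q^n$ when $m$ is large.

There are at most $2^m$ partitions, a number which does not depend on $n$. By
\eqref{local} with $y=2x$, it follows that $I(x)\ge\ln(1/q)-Cx\ln m$. Together
with \eqref{chord}, this gives $1/\gamma\le C\ln m$, which contradicts
\eqref{klm} for large $m$.
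\end{proof}

\begin{remark}\label{last}
(i) Lemma~\ref{lower} and Proposition~\ref{upperbound} use only (L1)--(L3).
These hold when $L(u,v)$ is the largest total score of an alignment, for any
scoring function $\A\times\A\to[0,1]$ and with unaligned letters scoring $0$.
After an affine change of the score, this covers all global alignments with a
linear gap penalty. The lower tail is thus always given by \eqref{formula}. For
instance, with the score $1$ for equal letters and $1/2$ for different ones, the
Levenshtein distance is $|u|+|v|-2L(u,v)$, and we obtain the rate of its upper
tail.

(ii) The same two results hold when the words are independent samples of
stationary laws of full support, possibly different, each satisfying
$C^{-1}\le P(uv)/(P(u)P(v))\le C$ for all words $u$ and $v$. This includes
Markov chains and hidden Markov models with positive transition and emission
probabilities. Relative entropies are then taken with respect to these laws. The
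product form of $P_n$ was only used to split a word into pieces: in
Lemmas~\ref{lower} and~\ref{types}, in \eqref{cutcost}, and in the entropy
bounds of Propositions~\ref{dilate} and~\ref{upperbound}. Each cut now costs
$O(\ln C)$. The total error per letter is $O(b_1^{-1}\ln C)$, and $b_1$ can be
taken as large as we wish.

(iii) Is $I$ continuous? A jump would come from a pair of words whose similarity
cannot be lowered by changing a small proportion of their letters, and we do not
know how to exclude such pairs among the optimal ones. It would also be
interesting to know whether $I$ is convex for uniform binary words, and whether
profiles of size one are always enough in \eqref{formula}.

(iv) Our proof is for two words. In Lemma~\ref{cut}, the independence of the
blocks of one word is enough to keep the path away from the rare favorable
cells. With three words, such cells may be due to the other two words alone, and
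we leave this case open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} K. S. Alexander. The rate of convergence of the mean length of the
longest common subsequence. \emph{Ann. Appl. Probab.} 4 (1994), 1074--1082.

\bibitem{AW} R. Arratia and M. S. Waterman. A phase transition for the score in
matching random sequences allowing deletions. \emph{Ann. Appl. Probab.} 4
(1994), 200--225.

\bibitem{APP} M. Axenovich, Y. Person and S. Puzynina. A regularity lemma and
twins in words. \emph{J. Combin. Theory Ser. A} 120 (2013), 733--743.

\bibitem{BGS} R. Basu, S. Ganguly and A. Sly. Upper tail large deviations in
first passage percolation. \emph{Comm. Pure Appl. Math.} 74 (2021), 1577--1640.

\bibitem{CS} V. Chv\'atal and D. Sankoff. Longest common subsequences of two
random sequences. \emph{J. Appl. Probab.} 12 (1975), 306--315.

\bibitem{DeZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and
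Applications}, second edition. Springer, 1998.

\bibitem{DZ} J.-D. Deuschel and O. Zeitouni. On increasing subsequences of
i.i.d.\ samples. \emph{Combin. Probab. Comput.} 8 (1999), 247--263.

\bibitem{GHL} R. Gong, C. Houdr\'e and J. Lember. Lower bounds on the
generalized central moments of the optimal alignments score of random sequences.
\emph{J. Theoret. Probab.} 31 (2018), 643--683.

\bibitem{GY} S. Grossmann and B. Yakir. Large deviations for global maxima of
independent superadditive processes with negative drift and an application to
optimal sequence alignments. \emph{Bernoulli} 10 (2004), 829--845.

\bibitem{H} J. M. Hammersley. Postulates for subadditive processes.
\emph{Ann. Probab.} 2 (1974), 652--680.

\bibitem{HI} C. Houdr\'e and \"U. I\c{s}lak. A central limit theorem for the
length of the longest common subsequences in random words.
\emph{Electron. J. Probab.} 28 (2023), 1--24. arXiv:1408.1559.

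\bibitem{K} H. Kesten. Aspects of first passage percolation. In \emph{\'Ecole
d'\'et\'e de probabilit\'es de Saint-Flour XIV}, Lecture Notes in Math. 1180,
Springer, 1986, 125--264.

\bibitem{KLM} M. Kiwi, M. Loebl and J. Matou\v{s}ek. Expected length of the
longest common subsequence for large alphabets. \emph{Adv. Math.} 197 (2005),
480--498.

\bibitem{LM} J. Lember and H. Matzinger. Standard deviation of the longest
common subsequence. \emph{Ann. Probab.} 37 (2009), 1192--1235.

\bibitem{McD} C. McDiarmid. On the method of bounded differences. In
\emph{Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 1989, 148--188.

\bibitem{Se} T. Sepp\"al\"ainen. Large deviations for increasing sequences on
the plane. \emph{Probab. Theory Related Fields} 112 (1998), 221--244.

\bibitem{St} J. M. Steele. An Efron--Stein inequality for nonsymmetric
statistics. \emph{Ann. Statist.} 14 (1986), 753--758.

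\end{thebibliography}

\end{document}
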